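\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,longtable}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cert}[5]{#1 & $t$: #2\newline $j$: #3\newline $k$: #4\newline $m$: #5\\ \hline}

\begin{document}
\title{Arithmetic monodromy in $\Sp(2n)$ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22E40; Secondary: 32S40, 33C80}
\keywords{Hypergeometric group, transvection, symplectic group}

\begin{abstract}
Bajpai--Dona--Nitsche proved that a Zariski-dense subgroup of $\Sp(2n,\Z)$
containing two commuting transvections with distinct directions has finite
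index. They deduced that nineteen hypergeometric groups are arithmetic, which
answered a question of Katz. We give a simpler proof of these results. One page
of linear algebra shows that such a group contains a transvection in every
rational direction. This replaces the theorems of Singh--Venkataramana,
Venkataramana and Beukers--Heckman, and leaves Tits's theorem on elementary
matrices as the only input. The nineteen groups are checked by a single integer
recursion, all of whose values are listed.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $n\geq2$, let $\Omega$ be a non-degenerate symplectic form on $V=\Q^{2n}$,
and let $\Gamma$ be a subgroup of $\Sp_\Omega(\Z)$. We call $\Gamma$
\emph{arithmetic} if its index is finite. Rescaling $\Omega$ does not change
$\Sp_\Omega(\Z)$, so it is immaterial whether $\Omega$ is integral. Our examples
are the \emph{hypergeometric groups} $\Gamma(f,g)=\Gamma(g,f)$, generated by the
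companion matrices of two coprime monic palindromic polynomials $f,g\in\Z[X]$ of
degree $2n$. They are monodromy groups of hypergeometric differential
equations, see~\cite{BH}.

Among the cases with \emph{maximally unipotent monodromy}, that is with
$f=(X-1)^{2n}$ and $g$ a product of cyclotomic polynomials, exactly half of the
$14$ groups in $\Sp(4)$ are arithmetic. Katz asked whether the $40$ groups in
$\Sp(6)$ also split evenly. Eighteen of them were shown to be arithmetic
in~\cite{bdss}, and five more by Bajpai, Dona and Nitsche~\cite{BDN}, so the
answer is no. The criterion behind the last step~\cite[Lemma~1]{BDN} has since
been used in~\cite{RTTW} to complete the classification in degree six.

The proof of that criterion in~\cite{BDN}, the only one we know of, is a
reduction to a theorem of Singh and Venkataramana~\cite[Thm.~1.2]{SV} about
three transvections and a unipotent radical. That theorem in turn rests on
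Venkataramana's theorem~\cite[Thm.~3.5]{Ve87} on Zariski-dense subgroups meeting
the highest and second highest root groups. To apply the criterion one also
needs the computation of the Zariski closure in~\cite[Thm.~6.5]{BH}.

We use none of these three results. Instead we work with the set of all
directions of transvections in $\Gamma$. For $x\in V$ and $\lambda\in\Q$ put
\[
T_x^\lambda(y)=y+\lambda\,\Omega(y,x)\,x,\qquad
D=\{x\in V\mid T_x^\lambda\in\Gamma\text{ for some }\lambda\neq0\},
\]
and consider the condition
\begin{equation}\label{eq:star}
D\text{ is not contained in a union of two hyperplanes.}\tag{$*$}
\end{equation}

\begin{theorem}\label{thm:criterion}
Let $n\geq2$, and let $\Gamma<\Sp_\Omega(\Z)$ be Zariski-dense in $\Sp_\Omega$ or
satisfy \eqref{eq:star}. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is arithmetic;
\item $D$ contains two linearly independent $\Omega$-orthogonal vectors;
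\item $D=V$.
\end{enumerate}
\end{theorem}

For Zariski-dense $\Gamma$, the equivalence of (1) and (2) is
\cite[Lemma~1]{BDN}. The point of our proof is that (2) forces $D$ to be closed
under addition. We then recover the three arithmeticity theorems of~\cite{BDN},
beginning with the one that answers Katz's question. Below, $\Phi_d$ is the
$d$-th cyclotomic polynomial, and the labels are those of~\cite{BDN}.

\begin{theorem}\label{thm:mum}
The five groups $\Gamma(\Phi_1^6,g)$ in Table~\ref{tab:mum} are arithmetic.
\end{theorem}

{\renewcommand{\arraystretch}{1.3}
\begin{longtable}{|c|c|c|c|c|c|}
\caption{Maximally unipotent groups in $\Sp(6)$.}\label{tab:mum}\\
\hline
Label & A-15 & A-16 & A-21 & A-24 & A-39\\ \hline
$g$ & $\Phi_3^3$ & $\Phi_3^2\Phi_4$ & $\Phi_3\Phi_5$ & $\Phi_3\Phi_{12}$ & $\Phi_{14}$\\ \hline
\end{longtable}}

Next come the other groups in degree six and the groups in degree four. The
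cases C-01, C-10, C-42 and C-59 were first settled in~\cite{JB}. A dagger means
that we have interchanged $f$ and $g$, which does not change the group.

\begin{theorem}\label{thm:other}
The twelve groups $\Gamma(f,g)$ in Table~\ref{tab:other} are arithmetic.
\end{theorem}

{\renewcommand{\arraystretch}{1.3}
\begin{longtable}{|c|c|c||c|c|c|}
\caption{Further groups in $\Sp(6)$.}\label{tab:other}\\
\hline
Label & $f$ & $g$ & Label & $f$ & $g$\\ \hline\hline
C-01 & $\Phi_1^4\Phi_2^2$ & $\Phi_3^2\Phi_6$ & C-39 & $\Phi_1^2\Phi_3\Phi_6$ & $\Phi_7$\\ \hline
C-09 & $\Phi_1^4\Phi_3$ & $\Phi_7$ & C-42 & $\Phi_1^2\Phi_4^2$ & $\Phi_3\Phi_{12}$\\ \hline
C-10$^\dagger$ & $\Phi_9$ & $\Phi_1^4\Phi_3$ & C-51$^\dagger$ & $\Phi_2^2\Phi_{12}$ & $\Phi_1^2\Phi_6^2$\\ \hline
C-29 & $\Phi_1^4\Phi_6$ & $\Phi_3^3$ & C-59 & $\Phi_1^2\Phi_{12}$ & $\Phi_3\Phi_4^2$\\ \hline
C-30 & $\Phi_1^4\Phi_6$ & $\Phi_3^2\Phi_4$ & C-60$^\dagger$ & $\Phi_6^3$ & $\Phi_3^3$\\ \hline
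C-31 & $\Phi_1^4\Phi_6$ & $\Phi_3\Phi_5$ & C-61 & $\Phi_3^3$ & $\Phi_9$\\ \hline
\end{longtable}}

\begin{theorem}\label{thm:sp4}
The groups $\Gamma(\Phi_1^2\Phi_4,\Phi_5)$ and $\Gamma(\Phi_8,\Phi_1^2\Phi_6)$ in
$\Sp(4)$, labelled $30$ and $40^\dagger$, are arithmetic.
\end{theorem}

Several ingredients come from earlier work. Studying a group through its set of
transvection directions is classical, see~\cite{McL,Jan}. The element $R$ in
Step~2 below is taken from~\cite{BDN}. Step~3 is a direct proof of an instance
of the principle that subspaces of a polar space are usually cut out by linear
subspaces~\cite{CGP}. Finally, apart from A-15 and C-42, our orthogonal pairs
are obtained by rewriting the words that were found by computer in~\cite{BDN}.
We make them checkable by hand, but we have no conceptual way of finding the
longer ones.

\section{Proof of the arithmeticity criterion}\label{se:criterion}

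Write $T_x^\lambda=\one+\lambda N_x$ with $N_x=\Omega(\cdot,x)\,x$. We have
\[
T_x^\lambda T_x^\mu=T_x^{\lambda+\mu},\qquad
T_{sx}^\lambda=T_x^{s^2\lambda},\qquad
\gamma T_x^\lambda\gamma^{-1}=T_{\gamma x}^\lambda
\quad(\gamma\in\Sp_\Omega(\Q)).
\]
Hence $D$ is stable under $\Gamma$ and under rational scalars, and if $x\in D$
then $T_x^M\in\Gamma$ for all sufficiently divisible integers $M$. If
$x\perp y$, then $N_xN_y=0$. So, for pairwise orthogonal vectors $x_i$,
\begin{equation}\label{eq:product}
\prod_i T_{x_i}^{\lambda_i}=\one+\sum_i\lambda_iN_{x_i}.
\end{equation}

Fix a symplectic basis $e_{\pm1},\dots,e_{\pm n}$ of $V$, with
$\Omega(e_i,e_{-i})=1$ for $i>0$, and let $L$ be its $\Z$-span. The
\emph{elementary matrices of level $M$}, that is the root elements
$x_\alpha(\pm M)$ of $\Sp(L)\cong\Sp(2n,\Z)$, are the following and their
inverses:
\begin{equation}\label{eq:elementary}
\one+MN_{e_i}=T_{e_i}^M,\qquad
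\one+M(N_{e_i+e_j}-N_{e_i}-N_{e_j})=T_{e_i+e_j}^MT_{e_i}^{-M}T_{e_j}^{-M},
\end{equation}
where $j\neq\pm i$. We quote one classical result, which is also used
in~\cite{SV}. See \cite{Ve22} for a recent account.

\begin{theorem}[Tits~\cite{Tits}]\label{thm:tits}
For $n\geq2$ and $M\geq1$, the elementary matrices of level $M$ generate a
subgroup of finite index in $\Sp(2n,\Z)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\textbf{(1) $\Rightarrow$ (2)}
For any $x\in V$, some power of $T_x$ is integral, and a further power lies in
$\Gamma$. So $D=V$, and (2) holds because $n\geq2$.

\smallskip
\textbf{(3) $\Rightarrow$ (1)}
For sufficiently divisible $M$, the group $\Gamma$ contains all the
matrices~\eqref{eq:elementary}. By Theorem~\ref{thm:tits} it contains a subgroup
of finite index in $\Sp(L)$. The lattices $L$ and $\Z^{2n}$ are commensurable,
hence so are $\Sp(L)$ and $\Sp_\Omega(\Z)$.

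\smallskip
\textbf{(2) $\Rightarrow$ (3)}
We may assume \eqref{eq:star}. Indeed, take $0\neq x\in D$. The irreducible
variety $\Sp_\Omega$ is not covered by two proper closed subsets
$\{\gamma\mid\gamma x\in H\}$ with $H$ a hyperplane. So if $\Gamma$ is
Zariski-dense, the orbit $\Gamma x\subset D$ is not covered by two hyperplanes.

\smallskip
\emph{Step 1. An isotropic plane containing three pairwise independent vectors
of $D$ lies in $D$.}
After rescaling, the three vectors are $x$, $y$ and $x+y$. Expanding $N_{px+qy}$
and using \eqref{eq:product} gives
\[
T_{px+qy}^M=T_x^{Mp(p-q)}\;T_y^{Mq(q-p)}\;T_{x+y}^{Mpq}\qquad(p,q\in\Q).
\]
The right side lies in $\Gamma$ for sufficiently divisible $M$.

\smallskip
\emph{Step 2. If $x,y\in D$ are orthogonal, then $\Q x+\Q y\subset D$.}
We may assume that $x,y$ are independent. By \eqref{eq:star} there is $z\in D$
orthogonal to neither of them. Rescale $x$ and $y$ so that
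$\Omega(z,x)=\Omega(z,y)=1$, and choose $M\geq 1$ with
$R=T_x^MT_y^{-M}\in\Gamma$. The vectors $z$ and $x-y$ are orthogonal. They are
independent, since $x$ is orthogonal to the second and not to the first. Their
span contains the three vectors
\[
z,\qquad Rz=z+M(x-y),\qquad R^{-1}z=z-M(x-y)
\]
of $D$, so $x-y\in D$ by Step~1. Now apply Step~1 to $x$, $y$ and $x-y$.

\smallskip
\emph{Step 3. If $x,y\in D$, then $x+y\in D$.}
By Step~2 we may assume $\Omega(x,y)\neq0$.

First we find a non-zero $a\in D$ orthogonal to $x$ and $y$. By (2) and Step~2,
$D$ contains an isotropic plane $P$. There is $u\in P\cap x^\perp$ outside
$\Q x$: if $x\in P$ then $P\cap x^\perp=P$, and otherwise any non-zero vector of
$P\cap x^\perp$ will do. Let $a$ be the vector of $u+\Q x$ that is orthogonal
to $y$. It lies in $D$ by Step~2.

By \eqref{eq:star} there is $b\in D$ with $\Omega(a,b)\neq0$, and we rescale it
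so that $\Omega(a,b)=-\Omega(x,y)$. Choose $x'\in x+\Q a$ and $y'\in y+\Q a$
orthogonal to $b$. By Step~2 they lie in $D$. Both are orthogonal to $a$ and
$b$, and $\Omega(x',y')=\Omega(x,y)$.

Put $w=x'+y'$. We now apply Step~2 to a succession of orthogonal pairs. In each
line the two signs are equal.
\begin{itemize}
\item Since $x'\perp a$ and $y'\perp b$, we get $x'\pm a\in D$ and $y'\pm b\in D$.
\item Since $\Omega(x'\pm a,\,y'\pm b)=\Omega(x,y)+\Omega(a,b)=0$, we get
$w\pm(a+b)\in D$.
\item Since $w\perp a+b$, these last two vectors are orthogonal, so $w\in D$.
\item Since $w\perp a$ and $x+y\in w+\Q a$, we get $x+y\in D$.
\end{itemize}

Thus $D$ is a linear subspace. By \eqref{eq:star} it is $V$.
\end{proof}

\section{Application to the hypergeometric groups}\label{se:application}

Let $\Gamma=\Gamma(f,g)$. Define integers $t_j$, $j\in\Z$, by
\begin{equation}\label{eq:t}
1-\frac{f}{g}=\sum_{j\geq1}t_jX^j,\qquad t_{-j}=-t_j.
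\end{equation}
We recall the standard description of the invariant form, with a proof.

Identify $V$ with the polynomials of degree less than $2n$, and let $c(p)$ be the
coefficient of $X^{2n-1}$ in $p$. The companion matrices act by $Ap=Xp-c(p)f$
and $Bp=Xp-c(p)g$. With $v=(g-f)/X$ this gives
\[
B^{-1}Ap=p+c(p)\,v .
\]
In the ring $V=\Q[X]/(g)$, the map $B$ is multiplication by $X$ and $v$ is a
unit. So the vectors $v_j=B^{-j}v$ with $0\leq j<2n$ form a basis.

We claim that $c(B^jv)=t_j$ for all $j\in\Z$. As $c(p)$ is the sum of the
residues of $p\,dX/g$ at the roots of $g$, the number $c(B^jv)$ is the sum of
the residues of $X^j(1-f/g)\,dX/X$ at these roots. The substitution
$X\mapsto1/X$ preserves $f/g$ and permutes the roots, so $c(B^jv)$ is odd in
$j$. For $j\geq1$, the form $X^{-j}(1-f/g)\,dX/X$ is regular at infinity and has
residue $t_j$ at $0$. Hence $c(B^{-j}v)=-t_j$, and the claim follows.

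Define a bilinear form by $\Omega(p,v_j)=c(B^jp)$ for $0\leq j<2n$. Since
$g(B)=g(B^{-1})=0$, this formula holds for all $j\in\Z$, and so
\begin{equation}\label{eq:gram}
\Omega(v_i,v_j)=t_{j-i}.
\end{equation}
Thus $\Omega$ is alternating and $B$-invariant. It is non-degenerate, because
$c(B^jp)\neq0$ for $p\neq0$ and $j=2n-1-\deg p$. Moreover $B^{-1}A=T_v$.
Therefore $\Gamma<\Sp_\Omega(\Z)$, and $T_{v_j}=B^{-j}T_vB^j\in\Gamma$ for all $j$.

\begin{lemma}\label{lem:recursion}
Given $r\geq1$ and integers $j_1,\dots,j_{r+1}$ and $k_1,\dots,k_r$, put
\begin{equation}\label{eq:recursion}
m_i=t_{j_i}+\sum_{l<i}k_l\,m_l\,t_{j_i-j_l}\qquad(1\leq i\leq r+1).
\end{equation}
If $t_1\neq0$, $m_{r+1}=0$ and $|m_r|\neq|t_{j_{r+1}-j_r}|$, then $\Gamma(f,g)$
is arithmetic.
\end{lemma}

\begin{proof}
We first check \eqref{eq:star}. Consider the vector-valued polynomial
\[
z(s_1,\dots,s_{2n-1})=T_{v_{2n-1}}^{s_{2n-1}}\cdots T_{v_1}^{s_1}v_0,
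\]
whose values at integer points lie in $D$. For $0\leq j<2n$, the coefficient of
the monomial $s_1\cdots s_j$ is $t_1^{\,j}v_j$, and these vectors span $V$. So if
$\ell,\ell'$ are non-zero linear forms, the polynomial $\ell(z)\ell'(z)$ is
non-zero, and it does not vanish at all integer points. This is \eqref{eq:star}.

Now let $y_0=v_0$ and $y_i=T_{v_{j_i}}^{k_i}y_{i-1}$. By \eqref{eq:gram} and
induction,
\[
\Omega(y_{i-1},v_{j_i})=m_i,\qquad y_i=y_{i-1}+k_im_iv_{j_i}.
\]
Hence $y_r$ and $v_{j_{r+1}}$ are orthogonal vectors of the orbit
$\Gamma v\subset D$. Suppose they were proportional. Their ratio would be a
rational eigenvalue of an element of $\GL(2n,\Z)$, hence $\pm1$. This would give
$m_r=\Omega(y_r,v_{j_r})=\pm t_{j_{r+1}-j_r}$, contrary to assumption. So
Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:mum}, \ref{thm:other} and \ref{thm:sp4}]
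For each group, Table~\ref{tab:data} lists all the required terms
$t_1,t_2,\dots$ of \eqref{eq:t}, a choice of the $j_i$ and $k_i$, and all the
resulting $m_i$. Each $m_i$ is one evaluation of \eqref{eq:recursion}. In every
case $t_1\neq0$, $m_{r+1}=0$ and $|m_r|\neq|t_{j_{r+1}-j_r}|$, so
Lemma~\ref{lem:recursion} applies.
\end{proof}

For example, the verification for A-15 amounts to $t_6=162=9\cdot18=t_1t_5$ and
$|t_1|\neq|t_5|$. For A-24 and C-42 we have $B^{12}=\one$, which explains the
zero: $t_6=t_{-6}=-t_6$. For A-39 the recursion reads
\begin{align*}
m_1&=5, & m_5&=5+0-80+360-405=-120,\\
m_2&=-9+25=16, & m_6&=5-25+144-200-405+600=119,\\
m_3&=5-45+80=40, & m_7&=-9+45-80-200+729-1080+595=0.\\
m_4&=0-25+144-200=-81,
\end{align*}

{\small\renewcommand{\arraystretch}{1.2}
\begin{longtable}{|c|>{\raggedright\arraybackslash}p{10.6cm}|}
\caption{Data for Lemma~\ref{lem:recursion}.}\label{tab:data}\\
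\hline
Label & Sequences, each starting at index $1$\\ \hline\hline
\cert{A-15}{9, $-36$, 81, $-99$, 18, 162}{1, 6}{$-1$}{9, 0}
\cert{A-16}
{8, $-27$, 46, $-27$, $-46$, 108, $-62$, $-81$, 170, $-81$, $-116$, 216, $-100$, $-135$, 262, $-135$, $-154$}
{1, 2, 3, 4, 9, 10, 11, 12, 11, 12, 14, 17, 16, 17, 9, 10, 11}
{1, 1, 1, 1, 1, 1, $-3$, 1, 3, 1, 4, $-1$, 7, 1, $-1$, 1}
{8, 37, 126, 350, $-5264$, $-13842$, 5012, 663, $-292$, $-6345$, 1431, 47218, $-40$, 44978, 1724, $-7844$, 0}
\cert{A-21}
{8, $-28$, 55, $-62$, 27, 35, $-82$, 82, $-35$}
{1, $-4$, $-3$, $-2$, $-1$, $-6$, $-7$, $-8$, $-7$, $-3$, $-1$}
{1, 1, 1, 1, 1, 1, $-1$, $-9$, $-1$, $-1$}
{8, $-154$, $-791$, $-2428$, $-5530$, 38588, $-90744$, $-1961$, 50448, $-35696$, 0}
\cert{A-24}{7, $-22$, 41, $-49$, 34, 0}{1, 6}{0}{7, 0}
\cert{A-39}{5, $-9$, 5, 5, $-9$, 5}{4, 5, 6, 0, 4, 3, 2}{1, 1, 1, 1, 1, $-1$}
{5, 16, 40, $-81$, $-120$, 119, 0}
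\hline
\cert{C-01, C-59}{3, 0, $-9$}{3, 2}{0}{$-9$, 0}
\cert{C-09}{4, $-6$, 5, $-5$, 6, $-4$}
{1, 5, 6, 3, 4, 1, 2, 5, 4, 3, 4}
{1, 1, 1, 1, 1, 1, 1, 1, 1, $-1$}
{4, $-14$, $-36$, 77, 163, $-203$, $-242$, 125, 100, 25, 0}
\cert{C-10$^\dagger$}{$-3$, $-6$, $-12$, $-21$}{4, 3, 1, 0}{$-1$, $-1$, $-1$}
{$-21$, 51, $-57$, 0}
\cert{C-29}{8, $-29$, 60, $-67$, 4, 120, $-196$, 91, 180}{$-1$, $-2$, 3, 7}
{$-1$, $-2$, $-1$}{$-8$, $-35$, $-196$, 0}
\cert{C-30}
{7, $-21$, 32, $-15$, $-35$, 72, $-37$, $-57$, 112, $-51$, $-79$, 144, $-65$, $-93$, 176, $-87$, $-107$, 216, $-109$, $-129$, 256}
{1, 2, 6, 10, 11, 12, 13, 14, 15, 16, 17, 21}
{1, $-1$, 1, $-2$, 1, 1, 1, 1, 1, 1, 1}
{7, 28, 247, $-1376$, 7047, 10340, 6473, $-6264$, $-21917$, $-27188$, $-9099$, 0}
\cert{C-31}
{7, $-22$, 40, $-43$, 18, 25, $-58$, 58, $-25$}
{1, 2, 3, 4, 5, 6, 7, 2, 3, 7, 8, 9, 8, 6}
{1, 1, 1, 1, 1, 1, 1, 2, 1, 4, 1, 1, $-1$}
{7, 27, 75, 168, 323, 555, 877, $-1643$, $-1486$, 5627, 49960, 713, 44969, 0}
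\cert{C-39}{3, $-4$, 4, $-4$}{3, 4, 1, 0, 3, 2, 4}{1, 1, $-1$, $-1$, $-1$, $-1$}
{4, 8, $-13$, $-23$, 20, 23, 0}
\cert{C-42}{3, $-6$, 9, $-9$, 6, 0}{1, 6}{0}{3, 0}
\cert{C-51$^\dagger$}{$-6$, $-16$, $-24$, $-20$, $-6$, 0}{2, 6}{0}{$-16$, 0}
\cert{C-60$^\dagger$}{6, $-18$, 32, $-30$, $-6$}{5, 4, 1, 0}{1, $-1$, $-2$}
{$-6$, 6, 18, 0}
\cert{C-61}{$-3$, $-6$, $-6$}{1, $-2$, $-1$, 0}{1, 1, 1}{$-3$, $-12$, 21, 0}
\hline
\cert{30}{3, $-4$, 4, $-3$}
{3, 4, 0, 3, 2, 0, 1, 2, 0, 4, 2, 3, 0}
{1, 1, 1, $-1$, $-1$, 1, 1, 1, $-1$, $-1$, 1, 1}
{4, 9, 11, 21, 39, $-61$, $-134$, $-119$, $-135$, $-213$, 193, 319, 0}
\cert{40$^\dagger$}
{$-3$, $-5$, $-6$, $-7$, $-9$, $-12$, $-15$, $-17$, $-18$, $-19$, $-21$, $-24$, $-27$, $-29$, $-30$, $-31$}
{4, 5, 2, 3, 8, 9, 6, 7, 11, 13, 16, 15}
{1, 1, 1, 1, 1, 1, 1, 1, 1, 1, 2}
{$-7$, 12, 32, $-63$, 143, $-192$, $-296$, 477, $-138$, $-117$, 89, 0}
\end{longtable}}

\end{document}
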